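\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\del{\partial}
\newcommand\tb{\operatorname{tb}}
\newcommand\rot{\operatorname{rot}}

\begin{document}

\title{The classification of planar Legendrian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the trivial Legendrian embeddings $g: G \rightarrow (S^3,\xi_{std})$ of every connected planar graph in terms of chord diagrams on its faces. Lambert-Cole and O'Donnol stated that the ribbon $R_g$ and the rotation invariant $\rot_g$ determine $g$. We prove this when at most two edges have positive twisting and show that it is false with three. In fact, arbitrarily many embeddings of a 3-connected graph can share both invariants. We also show that the Bennequin inequalities for cycles solve the geography problem when one edge has positive twisting, but not when two do.
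\end{abstract}

\maketitle

\section{Introduction}

A Legendrian unknot in $(S^3,\xi_{std})$ is determined by its Thurston-Bennequin and rotation numbers, and the pairs that occur are exactly those allowed by parity and the Bennequin inequality \cite{Ben,EF}. The natural counterpart of the unknot among spatial graphs is a graph lying on a sphere. In this paper we determine how much of this picture survives for such graphs, and what replaces the rest.

A {\it Legendrian embedding} $g$ of a finite graph $G$ sends the edges to smooth Legendrian arcs, with distinct tangent rays at each vertex. A {\it Legendrian isotopy} is a smooth path of such embeddings. The classical invariants of $g$ are the oriented {\it ribbon} $R_g$, a thin surface tangent to $\xi_{std}$ along the graph and considered up to smooth isotopy, and the function $\rot_g$ that lists the rotation numbers of the oriented cycles \cite{OP1,OP2,LO}. We call $g$ {\it trivial} if its image lies on a smoothly embedded sphere.

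Orient such a sphere and make it tangent to $\xi_{std}$ at the vertices. Then each vertex has a sign $\sigma(v)$, and along each edge the contact planes twist $t(e) \in \frac12\ZZ$ times relative to the sphere. The number $t(e)$ is an integer exactly when the ends of $e$ have the same sign. We call any pair $\tau = (\sigma,t)$ with this property a {\it twisting} of the plane graph $G \subset S^2$. It determines a ribbon $R_\tau \subset S^3$, in which a cycle $C$ has framing $\tb(C) = \sum_{e \in C} t(e)$. Let $\cL(\tau)$ be the set of Legendrian isotopy classes of embeddings with ribbon $R_\tau$. These embeddings are trivial, and every trivial embedding belongs to some $\cL(\tau)$. Throughout, $G$ is connected and is not a tree. We also assume that $t$ does not vanish identically on any cycle, since otherwise $\cL(\tau)$ is empty.

Our first result describes $\cL(\tau)$ completely. In Section \ref{sec:class} we associate to $\tau$ a planar diagram $\cD_\tau$. A {\it state} of $\cD_\tau$ is a choice of chord diagram in each face for which certain multicurves on the sphere are all connected. A {\it move} is a bypass surgery in one face, and each face of a state has an integer {\it rank}.

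\begin{theorem}
\label{thrm:class}
For every twisting $\tau$, the set $\cL(\tau)$ is in bijection with the finite set of states of $\cD_\tau$ modulo moves. Two embeddings have the same rotation invariant if and only if their states have the same ranks.
\end{theorem}

The main theorem of Lambert-Cole and O'Donnol \cite[Theorem 1.3]{LO} asserts that $\rot_g$ is always a complete invariant on $\cL(\tau)$. Whether this is so depends on the {\it positive} edges, those with $t(e)>0$. Let $\kappa(\tau)$ be the number of components of the subgraph $\{e : t(e) \geq 0\}$ that contain a positive edge. It is at most the number of positive edges.

\begin{theorem}
\label{thrm:botany}
If $\kappa(\tau) \leq 2$, then $\rot_g$ is a complete invariant on $\cL(\tau)$.
\end{theorem}

The bound is optimal, and beyond it there is no bound on the number of embeddings with given invariants.

\begin{theorem}
\label{thrm:nonsimple}
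\leavevmode
\begin{enumerate}
\item There is a trivalent planar graph on $8$ vertices with two trivial Legendrian embeddings that have the same ribbon, the same rotation invariant and three positive edges, but are not Legendrian isotopic.
\item For every $n$, some 3-connected trivalent planar graph has $2^n$ pairwise nonisotopic trivial Legendrian embeddings with the same ribbon and rotation invariant.
\end{enumerate}
\end{theorem}

In the notation of \cite{LO}, completeness holds on the class $\cP_2$ of embeddings with at most two positive edges and fails on $\cP_3$. In particular, Theorems 1.2 and 1.3 and Corollary 1.4 of \cite{LO} are false in the generality stated there.

For geography the threshold comes one step earlier. A {\it formal rotation invariant} is the function on oriented cycles given by winding numbers with respect to some trivialization of $TR_\tau$.

\begin{theorem}
\label{thrm:geography}
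If $\kappa(\tau) \leq 1$, then a formal rotation invariant $\rho$ is realized in $\cL(\tau)$ if and only if
\begin{equation}
\label{eq:ben}
\tb(C) + \rho(C) \text{ is odd and negative for every oriented cycle } C.
\end{equation}
This is false for a twisting of $K_4$ with two positive edges.
\end{theorem}

\subsection{Discussion}

The classification without positive edges is known. Uniqueness in that case is \cite[Proposition 3.7]{LO}. K\'alm\'an and Mathews \cite{KM} classified the tight structures on the ribbon complement when $t \equiv -\frac12$, using chord diagrams and hypertrees. The $\Theta$-graph, for which $\kappa \leq 1$ whenever $\cL(\tau)$ is nonempty, was classified in \cite{LO2}, building on \cite{OP2}. That paper quotes the theorem of \cite{LO} for trivalent graphs; Theorem \ref{thrm:botany} covers the case it needs. If rotation numbers are ignored, the geography question is closely related to the criterion of Feller, Lewark and Lobb \cite{FLL} for a canonical Seifert surface to be quasipositive.

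Like \cite{LO,KM}, we use trivial bypasses on a sphere and Honda's method of state transitions \cite{Hon2}. The new ingredient is to represent each positive half twist by a bypass attachment. A single convex sphere is then replaced by a cube of spheres, and a bypass in a face may be trivial on one of them but not on another. We believe this is what is missed in \cite[Lemma 3.13]{LO}. No proof below relies on \cite{LO}. The examples of Theorem \ref{thrm:nonsimple} were suggested by the nonsimple connected sums of Etnyre and Honda \cite{EH2}.

Theorem \ref{thrm:class} decides botany and geography for any given twisting by a finite computation. We do not, however, characterize the graphs that behave well for all twistings at once, as asked in \cite[Question 1.5]{LO}. By Theorem \ref{thrm:botany}, they include all connected planar graphs with at most five vertices.

\begin{question}
For which planar graphs is $(R_g,\rot_g)$ a complete set of invariants of trivial Legendrian embeddings?
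\end{question}

\subsection{Organization}

Section \ref{sec:background} collects the contact geometry we use. Theorem \ref{thrm:class} is proved in Section \ref{sec:class}, and the remaining arguments are mostly combinatorial. Section \ref{sec:botany} treats botany, Section \ref{sec:geography} treats geography, and Section \ref{sec:examples} contains the counterexamples.

\section{Background}
\label{sec:background}

\subsection{Convex surfaces}

We use Giroux flexibility, Legendrian realization and edge rounding freely \cite{Gir,Hon1}. All contactomorphisms preserve coorientations.

\begin{enumerate}
\item[(C1)] A Legendrian curve on a convex surface $\Sigma$ twists $-\frac12$ times for each crossing with the dividing set. If $\del\Sigma$ is Legendrian, the Euler number of $\xi|_\Sigma$ relative to the tangent field of $\del \Sigma$ is $\chi(\Sigma_+)-\chi(\Sigma_-)$ \cite{Kan}.
\item[(C2)] In a tight manifold, a convex sphere has connected dividing set and a convex disk has no closed dividing curves. A convex sphere with connected dividing set bounds a tight ball, unique up to isotopy rel boundary. The tight structure on $S^3$ is unique up to isotopy, and its contactomorphism group is connected \cite{Eli}.
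\end{enumerate}

\subsection{Bypasses}

A {\it chord diagram} is a system of disjoint properly embedded arcs in a disk, up to isotopy rel boundary. There are three ways to join six boundary points by three parallel chords. A {\it bypass surgery} replaces one of these patterns, inside a subdisk, by another.

\begin{enumerate}
\item[(B1)] Attaching a bypass in front, along an arc across the three chords, permutes the three patterns cyclically, and the resulting layer $D^2\times[0,1]$ is tight. Attaching it behind gives the inverse permutation. On a chord diagram, any bypass attachment that creates no closed curve either does nothing or is a bypass surgery \cite{Hon2,Mat}.
\item[(B2)] A bypass attachment on a sphere that takes a connected dividing set to a connected one is trivial. A trivial bypass exists in any invariant neighborhood of the sphere, and attaching it produces an invariant layer \cite{Hon2}.
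\item[(B3)] Two systems of convex disks with the same Legendrian boundary that are smoothly isotopic rel boundary are related by a sequence of bypass attachments. This is isotopy discretization \cite{Col,Hon2}.
\item[(B4)] A contact handlebody is tight if cutting it along convex disks, each meeting the dividing set of the boundary twice, leaves tight balls \cite{Hon2}.
\end{enumerate}

\subsection{Ribbons and standard neighborhoods}

A {\it standard neighborhood} of a Legendrian graph is its thickened ribbon with the corners rounded; see for example \cite{Avd}. It is tight and has convex boundary, whose positive part is a pushoff of the ribbon. Conversely, let $N$ be a thickening of a smooth ribbon $R$, with a tight structure for which $(\del N)_+$ is a pushoff of $R$. The meridian disks of the edges meet the dividing set twice, so by (C2) the structure is unique. Hence $N$ is a standard neighborhood of a Legendrian graph $g_0$ with ribbon $R$.

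A standard neighborhood can be contracted toward its core through contact embeddings. The Legendrian neighborhood theorem therefore takes the following form.
\begin{enumerate}
\item[(N)] The map $j \mapsto j\circ g_0$ induces a bijection from contact isotopy classes of contact embeddings $N \rightarrow (S^3,\xi_{std})$ to Legendrian isotopy classes of embeddings of $G$ with the same cyclic orders at the vertices as $g_0$.
\end{enumerate}

\subsection{Rotation number}

Up to homotopy, $\xi_{std}$ has one trivialization. It induces a trivialization of $TR_g$, and $\rot_g(C)$ is the winding number of the cycle $C$, smoothed inside $R_g$. Homotopy classes of trivializations of $TR_g$ form a torsor over $H^1(G;\ZZ)$. So a trivialization is determined by its winding numbers along any family of curves that generates $H_1(G)$.

\section{Classification}
\label{sec:class}

In this section we define diagrams and states, build a model neighborhood from the diagram $\cD_\tau$, and prove Theorem \ref{thrm:class}.

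\subsection{Diagrams and states}

A {\it diagram} consists of finitely many disjoint disks in $S^2$, each called either a {\it hole} or a {\it switch}, and finitely many disjoint arcs in their complement, called {\it strands}, with endpoints on the disks. Every disk contains an endpoint. The strands cut the complement into disks, called {\it regions}, which are signed so that each strand has opposite signs on its two sides. The endpoints divide the boundary of each hole and switch into signed {\it corners}.

A switch has six corners $v,\ell_-,\ell_+,w,r_+,r_-$ in cyclic order, with $v$ positive. The opposite corners $v,w$ are its {\it ends} and are joined by its {\it axis}. The other four are its {\it side corners}. A {\it resolution} of a switch is one of the two chord diagrams in Figure \ref{fig:switch}. It has a positive {\it band}, which joins $v$ to $\ell_+$ in the left resolution and to $r_+$ in the right one. These definitions are symmetric under reversing all signs.

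\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \s/\p in {1/0,-1/4.5}{
\begin{scope}[xshift=\p cm]
\begin{scope}[yscale=\s]
\fill[gray!30] (150:1) arc (150:210:1) -- (30:1) arc (30:90:1) to[bend left=50] (150:1);
\fill[gray!30] (270:1) arc (270:330:1) to[bend right=50] (270:1);
\draw[thick] (210:1)--(30:1);
\draw[thick] (90:1) to[bend left=50] (150:1);
\draw[thick] (330:1) to[bend right=50] (270:1);
\end{scope}
\draw (0,0) circle (1);
\draw[dashed] (-1,0)--(1,0);
\node at (180:1.3) {$v$}; \node at (120:1.3) {$\ell_-$}; \node at (60:1.3) {$\ell_+$};
\node at (0:1.3) {$w$}; \node at (300:1.3) {$r_+$}; \node at (240:1.3) {$r_-$};
\end{scope}}
\end{tikzpicture}
\caption{The left and right resolutions of a switch. Positive parts are shaded and the axis is dashed.}
\label{fig:switch}
\end{figure}

A {\it filling} is a choice of chord diagram in every hole. The chords cut a hole $H$ into signed {\it blocks}, and the chord diagram is equivalent to the noncrossing partition of the positive corners by blocks. If $H$ has $n_H$ positive corners, its {\it rank} is
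\[ f(H) = n_H - \#\{\text{positive blocks of } H\}. \]
The analogous number for negative corners is $n_H-1-f(H)$. A filling is a {\it state} if, for every way of resolving all the switches, the strands and chords form a single closed curve. A {\it move} is a bypass surgery in one hole that takes a state to a state. Moves preserve ranks, and states joined by moves are {\it equivalent}.

To define $\cD_\tau$, let $P \subset S^2$ be a regular neighborhood of $G$. The holes are the complementary disks, one in each face. If $t(e) = -k/2 \leq 0$, draw $k$ strands across $P$, transverse to $e$. If $t(e) = k/2>0$, place $k$ switches in a row with their axes along $e$, and join each switch to each side of $P$ by three strands. The region containing a vertex has the sign of that vertex.

\subsection{The model neighborhood}

Let $N = P\times[0,1] \subset S^3$. Define a contact structure $\xi_N$ as follows. Away from the switches it is vertically invariant, with the strands as dividing set and with $\del P$ Legendrian. Over each switch it is the single bypass layer that takes one resolution to the other. By (B1), exactly one of the two orders is possible.

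\begin{lemma}
\label{lemma:model}
After rounding, $(N,\xi_N)$ is a standard neighborhood of a Legendrian graph $g_0$ with ribbon $R_\tau$.
\end{lemma}

\begin{proof}
Cut $N$ along vertical disks that cross the edges of $G$ inside regions. Each meets the dividing set twice, and the pieces are invariant balls and single bypass layers. So $\xi_N$ is tight by (B4), and it remains to identify $(\del N)_+$.

By edge rounding, $(\del N)_+$ consists of the positive part of $P\times\{1\}$, the negative part of $P\times\{0\}$, and strips on $\del P\times[0,1]$. Each strip joins a positive corner on top to the next negative corner on the bottom, in a fixed direction along $\del P$. A strand crossing an edge thus contributes one strip, which passes from top to bottom on one side of the edge. This is a half twist, and it is negative by (C1).

Now consider a switch, with its sides named so that the strip of an ordinary strand would lie on the $\ell$ side. Its three strips join
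\[ v \text{ to } \ell_-, \qquad \ell_+ \text{ to } w, \qquad r_+ \text{ to } r_-. \]
If the left resolution were on top, the last strip and the half-disks at its two ends would form a disk component of $(\del N)_+$, contradicting the tightness of the bypass layer. So the right resolution is on top and the left one is on the bottom. The first two strips then end in half-disks and can be retracted. The third joins the top band $vr_+$ to the bottom band $r_-w$. It passes on the $r$ side, so it is a positive half twist. Hence $(\del N)_+$ is a pushoff of $R_\tau$.
\end{proof}

\subsection{Isotopy}

\begin{proof}[Proof of Theorem \ref{thrm:class}]
By Lemma \ref{lemma:model}, (N) and (C2), we can identify $\cL(\tau)$ with the set of tight structures on $S^3$ that extend $\xi_N$, modulo diffeomorphisms that are the identity on $N$.

Let $A$ be a state. Extend $\xi_N$ over $S^2\times[0,1]$ by giving each $H\times[0,1]$ the invariant structure with dividing set $A$. The result is built by attaching the bypasses at the switches one at a time. All the intermediate dividing sets are connected, so by (B2) the result is an invariant neighborhood of a tight sphere. Capping off with two tight balls gives a tight structure $\xi_A$ on $S^3$.

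Conversely, let $\xi$ be a tight extension of $\xi_N$. The disks $H\times\{\frac12\}$ have Legendrian boundary with twisting $-n_H<0$, so we can make them convex. Their dividing sets form a filling $A$. Together with $N$, invariant neighborhoods of these disks form a copy of $S^2\times[0,1]$. Pushing its bottom sphere across any subset of the bypasses at the switches realizes any given resolution on a convex sphere. By (C2), $A$ is a state and $\xi$ is isotopic to $\xi_A$ rel $N$.

Suppose that $A$ and $A'$ differ by a move. After exchanging them if necessary, the move is the effect of a bypass attached in front. On $S^2\times\{1\}$ this attachment takes a connected dividing set to a connected one, so by (B2) the bypass exists in the upper ball of $\xi_A$. Pushing the corresponding disk across it gives a system of convex disks with filling $A'$. Hence $\xi_A$ is isotopic to $\xi_{A'}$ rel $N$.

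Suppose instead that a diffeomorphism fixing $N$ takes $\xi_{A'}$ to $\xi_A$. Then the exterior of $N$, with the structure $\xi_A$, contains two systems of convex disks with the same boundary and with fillings $A$ and $A'$. The exterior is a handlebody, so the systems are smoothly isotopic rel boundary. By (B3) they are related by bypass attachments, and every intermediate filling is a state because $\xi_A$ is tight. By (B1), $A$ and $A'$ are equivalent.

Finally, (C1) gives
\begin{equation}
\label{eq:rank}
\rot(\del H) = n_H - 2f(H) - 1.
\end{equation}
The curves $\del H$ generate $H_1(N)$. So the ranks determine, and are determined by, the trivialization of $\xi_N$ induced from $S^3$, and hence $\rot_g$.
\end{proof}

\subsection{Rotation numbers of cycles}

Given any trivialization of $\xi_N$, equation \eqref{eq:rank} defines {\it formal ranks} $f(H) \in \frac12\ZZ$. Fix a resolution, and let $D$ be a disk whose boundary misses the holes. Put
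\[ \chi_+(D) = \chi(\text{positive part of } D \text{ outside the holes}) - \sum_{H\subset D} f(H). \]
For a filling with ranks $f$, this is the Euler characteristic of the positive part of $D$. We use the same notation for $D=S^2$. By (C1) applied to $P$, formal ranks satisfy $\chi_+(S^2)=1$. Changing the trivialization by classes in $H^1(P)$ produces every half-integer vector with this property.

If $\del D$ runs along the axis of a switch, call the resolution there {\it inward} if its positive band joins $v$ to a side corner in $D$. Changing it from inward to outward raises $\chi_+(D)$ by one.

\begin{lemma}
\label{lemma:rot}
Let $\rho$ be a formal rotation invariant and let $C=\del D$ be a cycle of $G$. If all switches on $C$ are resolved inward, then
\[ \rho(C) = 2\chi_+(D) + \tb(C) - 1. \]
\end{lemma}

\begin{proof}
Suppose that $C$ passes through $m$ switches and meets the resolved dividing set in $2n$ points, so that $\tb(C) = m-n$. Let $C'$ be the Legendrian realization of $C$ on the convex copy of $P$ with this resolution. By (C1) and \eqref{eq:rank}, its winding number is $2\chi_+(D)-n-1$. Up to vertical translation, $C'$ and $g_0(C)$ differ only over the switches. So $\rho(C)-\rho(C')$ is a sum of $m$ local terms, each depending only on the direction in which the switch is traversed. We must show that these terms equal $1$.

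To compute them, let $G$ be a single cycle with two edges of twistings $\frac12$ and $-\frac32$. This is realized by the unknot with $\tb=-1$ and $\rot = 0$, so there is a state. Here $n=2$, so $\chi_+(D)\in\{1,2\}$ in both resolutions, and the inward one must give $1$. Thus $\rho(C')=-1$ and the local term is $1$. This holds for both choices of $D$, hence for both directions.
\end{proof}

\section{Botany problem}
\label{sec:botany}

In this section we work with an arbitrary diagram $\cD$ and fixed ranks $f$. All fillings are assumed to have these ranks. We first treat diagrams without switches, and then remove switches one at a time.

We will often pass to a smaller diagram by resolving a switch, filling a hole, or filling in a block with a single corner, which shrinks its hole. The chords drawn in this way become parts of strands. We call $\cD$ {\it feasible} if each resolution, taken separately, has a filling that forms a single curve. A diagram with a state is feasible, and resolving a switch preserves feasibility.

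\subsection{Classes and pivots}

A {\it class} of a filling is a component of the union of all regions and blocks of one sign, with the switches left empty. We view a class as a graph whose vertices are regions and blocks and whose edges are corners. A resolved filling forms a single curve if and only if its positive part is a tree. In particular, the classes of a state are trees. We state the following notions for positive classes; they apply to negative ones by symmetry.

Let $K$ be a set of positive regions. A hole is {\it inner} to $K$ if all its positive corners lie in $K$, and $K$ is {\it saturated} if its inner holes have total rank $|K|-1$. A class is saturated if its set of regions is. Counting edges gives the following.
\begin{enumerate}
\item[(S)] If $K$ is saturated, then in every filling whose positive classes are trees, the blocks of the inner holes join the regions of $K$ into one tree. Hence two saturated classes with a common region have the same regions, even if they come from different such fillings.
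\end{enumerate}
A class that is a tree is saturated exactly when all its blocks in non-inner holes have a single corner.

Suppose that such a class $K$ is not saturated. Then some hole contains a block of $K$ with at least two corners, and also a positive block outside $K$. The blocks of a hole form a tree under adjacency, and blocks with one corner are its leaves. Following a path in this tree, we find a block $\beta$ of $K$ with at least two corners and a positive block $\beta'$ outside $K$ that border the same negative block. Take an arc that starts on the chord of $\beta'$, crosses this negative block, and then crosses $\beta$ to another of its chords. The arc splits $\beta$ in two, and therefore splits $K$ into two subtrees. The two bypass surgeries along the arc attach one subtree or the other to $\beta'$. We call them {\it pivots}.

To {\it shrink} the class of a region $u$ is to pivot away subtrees not containing $u$ for as long as possible. The process ends with a saturated class.

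\begin{lemma}
\label{lemma:noswitch}
If $\cD$ has no switches, then any two states $A,A'$ are equivalent.
\end{lemma}

\begin{proof}
We induct on the number of chords. If every hole has one chord, there is nothing to prove. Otherwise, in a hole with at least two chords, $A'$ has a block with a single corner $q$, which we may assume is positive. Detach $q$ from its region and attach it to a new region $u$. This splits the positive tree of $A$ into two trees. Shrink the class of $u$. Each pivot transfers a subtree from one tree to the other, and so is a move of $\cD$. In $A'$, the class of $u$ is saturated and has no other region. By (S), the same is now true in $A$, so $q$ forms a block of $A$. Fill in this block and apply induction.
\end{proof}

\subsection{Closed curves and tips}

The next lemma is a combinatorial Bennequin inequality.

\begin{lemma}
\label{lemma:curve}
Let $\cD$ be feasible. Suppose that a closed curve misses the holes, runs once along the axes of $m\geq1$ distinct switches, otherwise misses the switches, and crosses strands $s$ times. Then $s\geq m+2$.
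\end{lemma}

\begin{proof}
By smoothing double points and adding the resulting inequalities, we may assume that the curve bounds a disk $D$. In any resolution, a filling that forms a single curve meets $D$ in $n=(s+m)/2$ arcs. So $1\leq\chi_+(D)\leq n$. Changing the $m$ switches from inward to outward raises $\chi_+(D)$ by $m$. Thus $m\leq n-1$.
\end{proof}

Given a state, we can fill all the holes before applying the lemma, so the curve may pass through blocks. We can also let it pass through a switch in other ways, by resolving that switch. Figure \ref{fig:switch} shows the cost of doing so.
\begin{enumerate}
\item[(R)] In a suitable resolution, one can pass from an end of a switch to any other corner while crossing at most one chord, and between any two corners while crossing at most two.
\end{enumerate}

Regard each switch as an edge joining the regions at its two ends. A {\it family} is a set of switches that forms a connected graph. In a feasible diagram this graph is a tree, by Lemma \ref{lemma:curve}. A {\it tip} of a family is the end of a switch at a leaf of this tree. A tip is {\it free} in a state if its class contains no other corner of any switch. The switches of $\cD_\tau$ form $\kappa(\tau)$ families.

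\begin{lemma}
\label{lemma:tips}
Let $A$ be a state and let $\cF,\cF'$ be disjoint families.
\begin{enumerate}
\item The class of a tip of $\cF$ contains no other corner of a switch in $\cF$.
\item At most one tip of $\cF$ has a class containing a corner of a switch in $\cF'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $v$ be the tip. If its class contained a side corner of its own switch, one resolution would create a cycle. Suppose it contains a corner $q$ of another switch $h'\in\cF$. Travel from $v$ along the axes to the nearer end of $h'$, pass through $h'$ to $q$, and return to $v$ inside the class. By (R), this curve has $m\geq1$ and $s\leq1$, contradicting Lemma \ref{lemma:curve}.

For (2), suppose that the classes of two tips contain corners $q_1,q_2$ of $\cF'$. By (R), we can travel from $q_1$ to $q_2$ through $\cF'$ with at most two crossings. Close up this path through the two classes and along the axes of $\cF$. Then $m\geq1$ and $s\leq2$, again a contradiction.
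\end{proof}

\subsection{Removing a tip}

Let $v$ be a tip at the switch $h$. For a resolution $\lambda$ of all the other switches, let $\cD_\lambda$ be the resulting diagram with one switch. We call $v$ {\it removable} if each $\cD_\lambda$ has a state in which the class of $v$ is saturated and contains no corner of the resolved switches. By (S), these classes all have the same set of regions $K_v$.

In that case we define a diagram $\cD/v$. Fill the inner holes of $K_v$ as in one of these states, chosen once and for all. At every other hole corner of $K_v$, fill in the block consisting of that corner alone. The class of $v$ is now a disk attached only to the corner $v$, so the two resolutions of $h$ give isotopic curves. Choose one of them.

By (S), the diagram $\cD/v$ is feasible. Its states are states of $\cD$ in which $v$ is free, and its moves are moves of $\cD$. A partition of the switches into families passes to $\cD/v$, because we have deleted a leaf edge and have otherwise only merged regions.

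\begin{lemma}
\label{lemma:reduce}
If $v$ is free in a state $A$, then $v$ is removable and $A$ is equivalent to a state of $\cD/v$.
\end{lemma}

\begin{proof}
Shrink the class of $v$. The subtrees that are pivoted away contain no switch corners, so each pivot is a move. The resulting state shows that $v$ is removable. Now fill all holes except the inner holes of $K_v$ as in this state, and resolve all switches. The states of the resulting diagram are the fillings of the inner holes that join $K_v$ into a tree, and each of them gives a state of $\cD$. By Lemma \ref{lemma:noswitch}, we can reach the chosen one by moves.
\end{proof}

\begin{proposition}
\label{prop:exist}
A feasible diagram whose switches form at most one family has a state.
\end{proposition}

\begin{proof}
By induction on the number of switches, it suffices to show that a tip $v$, say positive, is removable. Let $h$ be its switch and fix $\lambda$. Take a filling of $\cD_\lambda$ that forms a single curve with the left resolution of $h$. It has two positive classes, containing $v$ and $\ell_+$ respectively. Shrink the class of $v$ to a saturated class $K$. If $K$ contained $r_+$, then by (S) no filling could form a single curve with the right resolution. So we have a state of $\cD_\lambda$.

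Suppose that $K$ contains a corner of another switch, and let $h'$ be such a switch nearest to $v$ in the family. Starting from $\cD$, fill the inner holes of $K$ as they are filled now, and resolve according to $\lambda$ every switch whose positive band lies in $K$. The result is feasible by (S), and $K$ has become a single region. The switches on the path from $v$ to $h'$, which include $h$, are still unresolved. If $h'$ is unresolved, resolve it so that its positive band meets $K$. Now travel from $v$ along the axes to $h'$, enter its positive band, and return to $v$ inside $K$. This curve has $m\geq1$ and $s\leq1$, contradicting Lemma \ref{lemma:curve}.
\end{proof}

\subsection{Two families}

Suppose now that the switches are partitioned into two families $\cF_1,\cF_2$. By Lemma \ref{lemma:tips}, in any state each family has at most one tip that is not free. Two states may nevertheless have no free tip in common, and the next two lemmas deal with this.

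\begin{lemma}
\label{lemma:bothends}
Let $y$ be a removable tip of $\cF_1$ that is not free in a state $A$. Then $y$ is free in some state $A''$. If $|\cF_1|\geq2$, we can choose $A''$ to share a free tip with $A$.
\end{lemma}

\begin{proof}
We induct on $|\cF_1|$. If $|\cF_1|=1$, apply Proposition \ref{prop:exist} to $\cD/y$.

Otherwise, let $x\neq y$ be a tip of $\cF_1$. It is free in $A$, so by Lemma \ref{lemma:reduce} we may assume that $A$ is a state of $\cD/x$. If $y$ has become free we are done. If not, it suffices to show that $y$ is removable in $\cD/x$. Indeed, induction then gives a state of $\cD/x$ in which $y$ is free, and this is a state of $\cD$ in which both $x$ and $y$ are free.

Fix any resolution of $\cF_2$, and let $\cE$ be the diagram obtained from $\cD$ by resolving only $\cF_2$. Then $A$ is a state of $\cE$, and $y$ is free in it by Lemma \ref{lemma:tips}. Shrink the class of $y$ in $\cE$. Each pivot is a move of $\cE$ and involves four blocks: $\beta$, $\beta'$, and two blocks of the opposite sign that border $\beta$. If one of these belonged to the class of $x$, we could pass from the class of $y$ to that of $x$ with at most two crossings, and close up along the axes of $\cF_1$. This would contradict Lemma \ref{lemma:curve}. So the pivots do not disturb the chords that were filled in to form $\cD/x$.

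At the end, the class of $y$ is saturated and contains no other corner of $\cF_1$. It is therefore unchanged when the other switches of $\cF_1$ are resolved in any way. Since $y$ is removable in $\cD$, (S) shows that its regions are those of $K_y$, so it contains no corner of $\cF_2$. A class that admits no pivot in $\cD$ admits none in the smaller holes of $\cD/x$, so it is saturated there too. Hence $y$ is removable in $\cD/x$.
\end{proof}

\begin{lemma}
\label{lemma:twoswitches}
Suppose that $|\cF_1|=|\cF_2|=1$. After moves, any two states $A,A'$ share a free tip.
\end{lemma}

\begin{proof}
Let $v_1,v_2$ be the positive ends of the two switches. Every state has three positive classes. Call a state {\it joined} if $v_1$ and $v_2$ lie in the same class. In a joined state the negative ends are free by Lemma \ref{lemma:tips}, so we may assume that $A'$ is not joined.

Suppose that $A$ is joined, and let $K$ be the class of $v_1,v_2$. One of the other two classes contains the positive side corners of the first switch, and the other contains those of the second. By (S) applied to $A'$, no saturated set contains both $v_1$ and $v_2$. So after pivoting away subtrees that contain neither, we reach a pivot that separates them. Say that $\beta'$ lies in the class of the side corners of the first switch. Attaching the subtree of $v_2$ to $\beta'$ is a move, and the result is not joined.

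We may now assume that neither state is joined. In each of them at least one $v_i$ is free. For otherwise the class of each $v_i$ would contain a side corner of the other switch, and some resolution would have a cycle. So we may assume that $v_1$ is free in $A$ and $v_2$ is free in $A'$.

In $A$, shrink the class $K_1$ of $v_1$. Let $K_2$ be the class of $v_2$ and let $K_3$ be the third class, which contains the positive side corners of the second switch. Pivot subtrees of $K_2$ not containing $v_2$ into $K_3$ for as long as possible. These pivots are moves. The blocks of $K_1$ in non-inner holes have one corner, so they do not obstruct the search for a pivot. Therefore, at the end, every block of $K_1\cup K_2$ in a hole meeting $K_3$ has one corner.

Let $U$ be the set of regions of $K_1\cup K_2$. Its inner holes have total rank $|U|-2$. In $A'$ they therefore join $U$ into two trees, one containing $v_1$ and the other $v_2$. If $U$ contained a side corner of the first switch, then in $A'$ this corner would lie in the class of $v_1$ or of $v_2$. Both are impossible. So $v_2$ is now free in $A$.
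\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:botany}]
By Theorem \ref{thrm:class}, it suffices to show that if the switches of a diagram form at most two families, then any two states $A,A'$ with the same ranks are equivalent. We induct on the number of switches, starting from Lemma \ref{lemma:noswitch}. By Lemma \ref{lemma:reduce} and induction, states that share a free tip are equivalent.

If there is one family, every tip is free by Lemma \ref{lemma:tips}. If there are two families with one switch each, apply Lemma \ref{lemma:twoswitches}. Otherwise, say $|\cF_1|\geq2$, and choose a tip $y$ of $\cF_1$ that is free in $A'$. It is removable by Lemma \ref{lemma:reduce}. Either $y$ is free in $A$, or Lemma \ref{lemma:bothends} provides a state that shares a free tip with each of $A$ and $A'$.
\end{proof}

\section{Geography problem}
\label{sec:geography}

We first show that the Bennequin inequalities imply feasibility, for any twisting. Without switches, this amounts to the description of hypertrees by inequalities; compare \cite{KM}. We use Rado's theorem \cite{Rado} in the following form. Let $E_i$ be disjoint sets of edges in a graph and let $f_i\geq0$ be integers. If, for every set $S$ of indices, $\bigcup_{i\in S}E_i$ contains a forest with $\sum_{i\in S}f_i$ edges, then there is a forest with exactly $f_i$ edges from each $E_i$.

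\begin{proposition}
\label{prop:feasible}
If $\rho$ satisfies \eqref{eq:ben}, then its formal ranks $f$ are integers and $\cD_\tau$ is feasible for these ranks.
\end{proposition}

\begin{proof}
Fix a resolution and let $V$ be the set of positive regions of the resolved diagram. The condition $\chi_+(S^2)=1$ says that $\sum f(H)=|V|-1$. Let $G'$ be the plane graph with a vertex in each region and an edge across each strand. Its faces correspond to the holes. Apart from pendant edges, it is obtained from $G$ by subdividing edges and contracting those with $t=0$. So each cycle of $G'$ comes from a cycle of $G$ enclosing the same holes.

Call two holes adjacent if a strand joins them. For a nonempty set $S$ of holes, let $V(S)$ be the set of positive regions with a corner on a hole in $S$, and put
\[ \delta(S) = |V(S)|-1-\sum_{H\in S}f(H) = \sum_{H\notin S}f(H)-|V\smallsetminus V(S)|. \]
We claim that $\delta(S)\geq0$. This is clear if the complement $S^c$ is empty.

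If $S$ and $S^c$ are both connected, then $S$ is the set of holes in a disk $D$ bounded by a cycle of $G'$, and $\delta(S)=\chi_+(D)-1$. The inward resolution minimizes $\chi_+(D)$. So Lemma \ref{lemma:rot} and \eqref{eq:ben}, applied to $-\del D$, show that $\delta(S)$ is a nonnegative integer.

The holes around any one region form a connected set. Hence the second formula gives $\delta(S)=\sum_T\delta(T^c)$, where $T$ runs over the components of $S^c$. If $S$ is a single hole, each $T^c$ is connected, and it follows that $f$ is integral. It also follows that we need only prove the claim when $S^c$ is connected.

In that case each component $S_1,\dots,S_p$ of $S$ has connected complement, so $\delta(S_i)\geq0$. The incidence graph between the $S_i$ and the positive regions is a forest. Indeed, a cycle in it would give a simple closed curve, running through regions and through the holes and strands of the $S_i$, that separates $S^c$. Thus $\sum_i|V(S_i)|\leq|V(S)|+p-1$, and $\delta(S)\geq\sum_i\delta(S_i)\geq0$. This proves the claim. In particular, $f(H)\geq\delta(\{H\}^c)\geq0$.

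Now form a graph on $V$ with a set $E_H$ of edges for each hole, one edge for each pair of consecutive positive corners of $H$. Applying the claim to each component of $\bigcup_{H\in S}E_H$ verifies Rado's condition. We obtain a forest with $f(H)$ edges from each $E_H$, and it is a spanning tree since $\sum f(H)=|V|-1$. Its edges in $E_H$ partition the positive corners of $H$ into intervals. These partitions define a filling with ranks $f$ whose positive part is a tree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:geography}]
Every cycle of a trivial Legendrian graph is an unknot, so \eqref{eq:ben} is necessary \cite{Ben}. If it holds and $\kappa(\tau)\leq1$, then Propositions \ref{prop:feasible} and \ref{prop:exist} provide a state with the required ranks, and Theorem \ref{thrm:class} provides the embedding. The example on $K_4$ is given in Proposition \ref{prop:K4} below.
\end{proof}

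\section{Legendrian nonsimplicity}
\label{sec:examples}

\subsection{Clasps}

A {\it clasp} is a twisted plane graph with positive vertices $x,y$, negative vertices $z,w$, and five edges with
\[ t(xz)=t(xw)=t(yz)=t(yw)=-\tfrac32, \qquad t(zw)=1. \]
Whenever a clasp occurs in a larger graph, we require the triangles $b=xzw$ and $d=yzw$ to be faces.

Each edge $e$ of twisting $-\frac32$ has one positive region in its interior, which we denote by $[e]$. The edge $zw$ carries two switches whose positive ends lie in a common region $o$. The positive side corners of the switch next to $z$ lie in regions $z^b,z^d$, and those of the switch next to $w$ lie in regions $w^b,w^d$. Naming corners by their regions, the positive corners of the two holes are, in cyclic order,
\[ b:\ x,\ [xz],\ z^b,\ o,\ w^b,\ [xw], \qquad\qquad d:\ y,\ [yz],\ z^d,\ o,\ w^d,\ [yw]. \]

Consider a state in which $b$ and $d$ have rank $3$, so that each has three positive blocks. The corners $z^b,o,w^b$ lie in different blocks, since otherwise some resolution would have a cycle. Hence $x$ shares a block with exactly one of them. Likewise $y$ shares a block with exactly one of $z^d,o,w^d$. We say that the clasp has {\it type $z$} if these two corners are $z^b,z^d$, has {\it type $w$} if they are $w^b,w^d$, and is {\it mixed} otherwise.

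\begin{lemma}
\label{lemma:clasp}
In such a state, after suitably resolving the two switches on $zw$, there is a path from $x$ to $y$ through the clasp with at most two crossings. If the clasp is mixed, there is one with no crossings.
\end{lemma}

\begin{proof}
For type $z$ or $w$, pass through the corresponding switch using (R). If the clasp is mixed, resolve the switches so that both $x$ and $y$ are joined to $o$.
\end{proof}

\begin{proposition}
\label{prop:K4}
Form $K_4$ by adding to a clasp an edge $xy$ with $t(xy)=1$. Some formal rotation invariant satisfies \eqref{eq:ben} but is not realized.
\end{proposition}

\begin{proof}
Let $a=xyz$ and $c=xyw$ be the new faces, and put $f(b)=f(d)=3$ and $f(a)=f(c)=2$. There are $15$ positive regions and $4$ switches, so $\chi_+(S^2)=15-4-10=1$ and $f$ defines a formal rotation invariant $\rho$. Lemma \ref{lemma:rot} gives its values on the seven cycles:
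\[
\begin{array}{c|cccc}
D & b,\ d & a,\ c & a\cup b,\ a\cup d & b\cup d\\ \hline
\chi_+(D) & 1 & 2 & 1 & 3\\
\tb(\del D) & -2 & -2 & -1 & -6\\
\rho(\del D) & -1 & 1 & 0 & -1
\end{array}
\]
So \eqref{eq:ben} holds. If there were a state, we could close up the path of Lemma \ref{lemma:clasp} along the two switches of $xy$. This gives a curve with $m=2$ and $s\leq2$, contradicting Lemma \ref{lemma:curve}.
\end{proof}

\begin{remark}
This obstruction can be confirmed without states. In the ribbon, the band sum of $\del b$ and $\del d$ along $xy$ is a left-handed trefoil. A realization of $\rho$ would give it $\tb=-6$ and $\rot=-3$, whereas every left-handed trefoil with $\tb=-6$ has $\rot=\pm1$ \cite{EH1}.
\end{remark}

\subsection{Two clasps}

Let $G_0$ be the trivalent graph in Figure \ref{fig:G0}. It consists of two clasps, joined by edges with $t(x_1x_2)=0$ and $t(y_1y_2)=1$. The vertices $x_1,x_2$ lie in one region $x$. Let $y_i^a,y_i^c$ be the regions at the positive side corners of the switch on $y_1y_2$ next to $y_i$. The positive corners of $a$ are, in cyclic order,
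\[ x,\ [x_1z_1],\ [y_1z_1],\ y_1,\ y_1^a,\ y_2^a,\ y_2,\ [y_2z_2],\ [x_2z_2], \]
and those of $c$ are obtained by replacing $z,a$ with $w,c$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05]
\foreach \s/\i in {-1/1,1/2}{
\draw (2*\s,1)--(1*\s,0)--(2*\s,-1)--(3*\s,0)--cycle;
\draw[line width=2pt] (1*\s,0)--(3*\s,0);
\fill (2*\s,1) circle (2.2pt) node[above] {$x_{\i}$};
\fill (2*\s,-1) circle (2.2pt) node[below] {$y_{\i}$};
\fill (1*\s,0) circle (2.2pt);
\fill (3*\s,0) circle (2.2pt);
\node at (0.7*\s,0) {$z_{\i}$};
\node at (3.35*\s,0) {$w_{\i}$};
\node at (2*\s,0.4) {$b_{\i}$};
\node at (2*\s,-0.4) {$d_{\i}$};
}
\draw[dashed] (-2,1)--(2,1);
\draw[line width=2pt] (-2,-1)--(2,-1);
\node at (0,0.45) {$a$};
\node at (3.6,1) {$c$};
\end{tikzpicture}
\caption{The graph $G_0$. Bold edges have $t=1$, the dashed edge has $t=0$, and all other edges have $t=-\frac32$.}
\label{fig:G0}
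\end{figure}

\begin{lemma}
\label{lemma:type}
In a state in which $b_1,d_1,b_2,d_2$ have rank $3$, neither clasp is mixed, and moves preserve the type of each clasp.
\end{lemma}

\begin{proof}
Join the paths of Lemma \ref{lemma:clasp} for the two clasps at $x$, and close up along $y_1y_2$. This curve has $m=2$, and if either clasp is mixed then $s\leq2$. That contradicts Lemma \ref{lemma:curve}. Passing between types $z$ and $w$ changes the chord diagrams in both $b_i$ and $d_i$, whereas a move changes only one hole.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:nonsimple}]
Define a filling $A$ by listing its positive blocks with more than one corner:
\[
\begin{array}{cll}
b_1: & \{x,[x_1w_1],w_1^b\}, & \{[x_1z_1],z_1^b\},\\
d_1: & \{y_1,[y_1w_1],w_1^d\}, & \{[y_1z_1],z_1^d\},\\
b_2: & \{x,[x_2z_2],z_2^b\}, & \{[x_2w_2],w_2^b\},\\
d_2: & \{y_2,[y_2z_2],z_2^d\}, & \{[y_2w_2],w_2^d\},\\
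a: & \{x,y_1^a,y_2^a\}, & \{[x_1z_1],[y_1z_1]\},\\
c: & \{x,y_1^c,y_2^c\}, & \{[x_2w_2],[y_2w_2]\}.
\end{array}
\]
These partitions are noncrossing and all have rank $3$. There are seven positive classes, each a tree:
\begin{itemize}
\item the class $X$ of $x$, which contains $y_1^a,y_2^a,y_1^c,y_2^c,w_1^b,z_2^b$;
\item the class $Y_1$ of $y_1$ and $w_1^d$, and the class $Y_2$ of $y_2$ and $z_2^d$;
\item the class $Z$ of $z_1^b$ and $z_1^d$, and the class $W$ of $w_2^b$ and $w_2^d$;
\item the classes of $o_1$ and of $o_2$.
\end{itemize}
In every resolution, the switches on $y_1y_2$ join $Y_1$ and $Y_2$ to $X$. The switches on $z_1w_1$ join $o_1$ to $Z$ and to one of $X,Y_1$. The switches on $z_2w_2$ join $o_2$ to $W$ and to one of $X,Y_2$. The result is always a tree, so $A$ is a state. Its clasps have types $(w,z)$.

Exchanging the indices $1$ and $2$ gives a state $A'$ with the same ranks and with types $(z,w)$. By Lemma \ref{lemma:type}, $A$ and $A'$ are not equivalent. By Theorem \ref{thrm:class}, they give embeddings with the same ribbon and rotation invariant that are not Legendrian isotopic. This proves (1).

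For (2), place $n$ copies of $G_0$ side by side, so that they share the outer face $c$. Join the midpoints of their edges $x_1x_2$ by a tree with trivalent interior vertices, positive signs and $t=0$. Call the resulting trivalent graph $G$. The regions $x$ of all the copies have merged. The positive corners of $c$ fall into $n$ consecutive intervals, each a copy of the original list beginning with $x$. Choose $A$ or $A'$ independently on each copy. In every resolution, the positive part consists of $n$ trees glued at $x$. So we obtain $2^n$ states with the same ranks. The proof of Lemma \ref{lemma:type} applies to each copy, so they are pairwise inequivalent.

These states give contact embeddings $j_1,\dots,j_{2^n}$ of $N$ in $(S^3,\xi_{std})$. They are smoothly isotopic and induce homotopic trivializations of $\xi_N$, but the graphs $j_i\circ g_0$ are pairwise nonisotopic. Enlarge $G$ inside $P$ to a 3-connected trivalent plane graph $\widehat G$, by drawing a cycle parallel to the boundary of each face and joining it to that boundary by sufficiently many rungs. By Legendrian approximation, $g_0$ extends to a Legendrian embedding $\widehat g_0$ of $\widehat G$ in $N$ that lies on a surface isotopic to $P\times\{\frac12\}$. The embeddings $j_i\circ\widehat g_0$ are trivial and have the same ribbon and rotation invariant. No two are Legendrian isotopic, since their restrictions to $G$ are not.
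\end{proof}

\end{document}
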